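\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\inv}{^{-1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Torsion and BLD-ellipticity]{Torsion in the homology of BLD-elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the Bonk--Heinonen bound for the cohomology of
  quasiregularly elliptic $n$-manifolds holds over a field of positive
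  characteristic if and only if $n \leq 4$. As a consequence we find a
  finite-to-one open image of a sphere which is not an absolute
  neighbourhood retract.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Quasiregularly elliptic manifolds were named in \cite{BH}, where Bonk
and Heinonen proved that their cohomology cannot be arbitrarily large.
A continuous mapping $f \in W^{1,n}_{\mathrm{loc}}$ between oriented
Riemannian $n$-manifolds is \emph{$K$-quasiregular} if
$|Df|^n \leq K J_f$ almost everywhere. A continuous, open and discrete
mapping is \emph{$L$-BLD} if it changes the length of every path by a
factor between $L\inv$ and $L$; see \cite{MV}. We use the following
terminology from \cite{BH} and \cite{LP}.

\begin{definition*}
  A connected oriented Riemannian $n$-manifold $N$ is
  \emph{$K$-quasiregularly elliptic} if there is a non-constant
  $K$-quasiregular mapping $\R^n \to N$. It is \emph{$L$-BLD-elliptic}
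  if there is an $L$-BLD-mapping $\R^n \to N$.
\end{definition*}

An $L$-BLD-elliptic manifold is $L^{2(n-1)}$-quasiregularly elliptic.
The theorem of Bonk and Heinonen states that a closed
$K$-quasiregularly elliptic $n$-manifold $N$ satisfies
\begin{align*}
  \dim H^\ast(N;\R) \leq C(n,K). \tag{BH}
\end{align*}
Prywes \cite{Prywes} sharpened this to
$\dim H^k(N;\R) \leq \binom{n}{k}$, and Heikkil\"a and Pankka \cite{HP}
showed that the algebra $H^\ast(N;\R)$ embeds in $\bigwedge^\ast \R^n$.
All three proofs use differential forms and give no information on
torsion. In contrast, Gromov's bound for the Betti numbers of
non-negatively curved manifolds \cite{Gromov} holds over every field.
Moreover, torsion can obstruct ellipticity in the related sense of
Gromov; see the discussion by Manin and Prywes in
\cite[Section 1]{MP}.

This leaves the question whether (BH) remains true when $\R$ is
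replaced by a field of positive characteristic. We have not seen it
posed in print in this form. Our first theorem answers it in every
dimension.

\begin{theorem}\label{thm:Main}
  Let $\F$ be a field of characteristic $p > 0$.
  \begin{enumerate}[(i)]
  \item If $2 \leq n \leq 4$, then every closed quasiregularly elliptic
    $n$-manifold $N$ satisfies $\dim H^\ast(N;\F) \leq C$, where $C$ is
    an absolute constant.
  \item If $n \geq 5$, then there is $L = L(n,p)$ such that for every
    $m \in \N$ some closed, simply connected and $L$-BLD-elliptic
    $n$-manifold $N$ satisfies $\dim H^2(N;\F) \geq m$.
  \end{enumerate}
\end{theorem}

Part (i) follows from the known classification in low dimensions. The
main point is (ii), where the constant $L$ does not depend on $m$. Thus
for $n \geq 5$ a bound on the distortion does not restrict closed
simply connected targets to finitely many homotopy types. The examples
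are long connected sums. We write $\overline W$ for $W$ with its
orientation reversed.

\begin{theorem}\label{thm:Chain}
  Let $n \geq 5$ and let $W$ be a closed, simply connected, smooth
  $n$-manifold with the rational homology of $S^n$. Then there is
  $L = L(W)$ such that for every $m \in \N \cup \{\infty\}$ the
  connected sum
  \begin{align*}
    N_m = \#^m \left( W \mathbin{\#} \overline W \right)
  \end{align*}
  has a complete Riemannian metric in which it is $L$-BLD-elliptic.
  Here $N_\infty$ is the connected sum formed along a ray.
\end{theorem}

For open targets, Holopainen and Rickman \cite{HR} bounded the number
of ends in terms of $n$ and $K$. Drasin and Pankka \cite{DP} showed
that every finite number of ends occurs if $n \geq 3$ and $K$ is allowed
to grow. With finite coefficients there is no bound on the cohomology
even for a single mapping and a single end.

\begin{corollary}\label{coro:Open}
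  For every $n \geq 5$ and every prime $p$ there is a complete, simply
  connected, one-ended and BLD-elliptic $n$-manifold $N$ for which
  $H^2(N;\Z/p)$ is infinite-dimensional.
\end{corollary}

The construction also has a purely topological consequence. A
finite-to-one open image of a compact surface is again a surface,
possibly with boundary \cite{Whyburn}, and the orbit space of a
homeomorphism of prime period on a closed manifold is an absolute
neighbourhood retract (ANR) \cite{Floyd}. General finite-to-one open
mappings behave differently.

\begin{corollary}\label{coro:ANR}
  For every $n \geq 5$ there are $d \in \N$ and a continuous, open, at
  most $d$-to-one mapping of $S^n$ onto a compact metric space which is
  not an ANR.
\end{corollary}

To prove Theorem \ref{thm:Chain} we cover $W$ with two balls removed by
a cylinder $S^{n-1} \times [0,1]$, and then repeat this one block by
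reflection. The block comes from a branched cover $S^n \to W$. Branched
covers with prescribed source and target were constructed in dimension
three by Edmonds \cite{Edmonds}, and in dimension four by Piergallini
and Zuddas \cite{PZ} and by Bais, Piergallini and Zuddas \cite{BPZ}. We
give a self-contained proof of the higher-dimensional case that we
need. It adapts three classical devices: Hopf's cancellation of
oppositely oriented sheets \cite{Hopf}, the monodromy of simple covers
as used by Berstein and Edmonds \cite{BE}, and Montesinos's description
of surgery by a change of the branch set \cite{Montesinos}.

\begin{remark}
  The manifolds $N_m$ have no real cohomology in degrees
  $1,\ldots,n-1$. In particular, we do not decide whether (BH) holds
  with real coefficients for open manifolds. Nor do we decide whether
  the constant in Theorem \ref{thm:Main}(ii) can be chosen
  independently of $p$.
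\end{remark}

\section{Preliminary notions}
\label{sec:Preli}

Manifolds are oriented, and unless they are called smooth they are
piecewise linear (PL). We use general position, regular neighbourhoods,
and the PL disc and annulus theorems as in \cite{RS}. We also use the PL
Poincar\'e theorem: a closed PL manifold of dimension $n \geq 5$ which
is homotopy equivalent to $S^n$ is PL homeomorphic to $S^n$. A smooth
manifold is given the PL structure of a smooth triangulation
\cite{Munkres}.

A PL mapping $g \colon X \to W$ between $n$-manifolds is
\emph{non-degenerate} if it is injective on each simplex of some
triangulation of $X$. An $n$-simplex of such a triangulation is
\emph{positive} or \emph{negative} according to whether $g$ preserves
or reverses its orientation. We call $g$ \emph{positive} if all the
$n$-simplices are positive.

Suppose that $g$ is positive and simplicial, that $X$ and $W$ are
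closed, and that $W$ is connected. Two $n$-simplices with a common
$(n-1)$-face are mapped to opposite sides of the image of that face.
Consequently $g$ is open and discrete, and it is a covering with
$d = \deg g$ sheets over the complement of the $(n-2)$-skeleton
$\Lambda$ of $W$. Every point has at most $d$ pre-images. Near an
interior point of an $(n-2)$-simplex of $X$, the mapping is the product
of a planar winding map and the identity of $\R^{n-2}$. We say that $g$
is \emph{simple} if the triangulations can be chosen so that each
interior point of an $(n-2)$-simplex of $W$ has at least $d-1$
pre-images.

The BLD condition will be verified by means of the following lemma.

\begin{lemma}\label{lemma:BLD}
  Let $N$ be a complete Riemannian $n$-manifold and let
  $f \colon \R^n \to N$ be continuous and open. Suppose that $\R^n$ is
  a locally finite union of $n$-simplices, on each of which $f$ is a
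  smooth embedding whose differential has all its singular values in
  $[M\inv, M]$. Then $f$ is $2M$-BLD.
\end{lemma}
\begin{proof}
  Fix $x \in \R^n$. Every point $y$ sufficiently close to $x$ lies in
  one of the finitely many simplices containing $x$. Hence
  \begin{align*}
    (2M)\inv |x-y| \leq d(f(x),f(y)) \leq 2M |x-y|
  \end{align*}
  for all $y$ in a neighbourhood of $x$. By
  \cite[Theorem 1.1 and Lemma 2.4]{Luisto}, an open mapping between
  complete locally compact path-metric spaces which has this property
  at every point is $2M$-BLD.
\end{proof}

Positive mappings can be made simple without changing the source.

\begin{lemma}\label{lemma:Simple}
  Let $n \geq 3$ and let $g \colon X \to W$ be a positive mapping
  between closed connected $n$-manifolds. Then there is a simple
  positive mapping $X \to W$ of the same degree.
\end{lemma}
\begin{proof}
  Assume that $g$ is simplicial. For an $(n-2)$-simplex $\sigma$ let
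  $\sigma^\ast$ be its dual $2$-cell in the barycentric subdivision.
  The joins $\partial\sigma \ast \sigma^\ast$ cover $X$, and such a join
  meets the others only in
  $\partial\sigma \ast \partial\sigma^\ast$. On
  $\partial\sigma \ast \sigma^\ast$ the mapping $g$ is the join of a
  homeomorphism $\partial\sigma \to \partial g(\sigma)$ and a winding
  map $\sigma^\ast \to g(\sigma)^\ast$ of some degree $k \geq 1$.

  Replace each winding map by a PL branched cover of discs which agrees
  with it near $\partial\sigma^\ast$ and has $k-1$ branch points of
  local degree two. Choose all the branch values to be distinct, and
  extend by joins. Near a point outside the $(n-3)$-skeleton of $X$,
  the new mapping either coincides with $g$ and is a local
  homeomorphism, or is the product of one of the new planar covers and
  a homeomorphism. Thus it is positive and simple. Its degree is
  unchanged, since we have not altered $g$ near the barycentres of the
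  $n$-simplices and no other point is mapped to their images.
\end{proof}

\subsection{Lifting of arcs}
Let $g \colon X \to W$ be simple, let $\Lambda$ be as above, and let
$y \in W \setminus \Lambda$. A \emph{test path} is a path from $y$ to
an interior point of an $(n-2)$-simplex which meets $\Lambda$ only at
its endpoint. It has a unique lift from each point of $g\inv(y)$. We
say that a test path \emph{connects} two distinct points
$x,x' \in g\inv(y)$ if its lifts from $x$ and $x'$ have the same
endpoint. The two lifts then form a path from $x$ to $x'$, which we
call the \emph{trace} of the test path. Since $g$ is simple, a test
path connects at most one pair of points.

\begin{lemma}\label{lemma:Arcs}
  Let $g \colon X \to W$ be a simple positive mapping of degree
  $d \geq 3$ between closed connected $n$-manifolds, where $W$ is simply
  connected. Let $\gamma$ be a path in $X$ between two distinct points
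  $x,x' \in g\inv(y)$. Then some test path connects $x$ and $x'$ and has
  a trace homotopic to $\gamma$ relative to the endpoints.
\end{lemma}
\begin{proof}
  Let $\pi \colon \widetilde X \to X$ be the universal cover and set
  $\Phi = (g \circ \pi)\inv(y)$. The group
  $\Gamma = \pi_1(W \setminus \Lambda, y)$ acts on $\Phi$ by path
  lifting. The action is transitive, because a subpolyhedron of
  codimension two does not disconnect $\widetilde X$.

  Each test path determines a \emph{lasso} in $\Gamma$, which follows
  the path almost to its end, goes once around the $(n-2)$-simplex, and
  returns. Conjugates of lassos are lassos. They generate $\Gamma$,
  since $W$ is simply connected and a null-homotopy in general position
  meets $\Lambda$ in finitely many interior points of
  $(n-2)$-simplices.

  For distinct $a,b \in \Phi$ write $a \sim b$ if the lifts of some test
  path from $a$ and $b$ have the same endpoint. In this case
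  $\pi(a) \neq \pi(b)$. The corresponding lasso interchanges $a$ and
  $b$, and it fixes every $c \in \Phi$ with
  $\pi(c) \notin \{\pi(a),\pi(b)\}$. The relation $\sim$ defines a graph
  on $\Phi$ which is invariant under $\Gamma$ and under the deck group
  of $\pi$. A lasso moves each vertex to itself or to a neighbour, so
  the graph is connected. It suffices to show that $a \sim b$ whenever
  $\pi(a) \neq \pi(b)$.

  We first observe that
  \begin{align}\label{eq:Triangle}
    a \sim b, \quad b \sim c \quad \text{and} \quad \pi(a) \neq \pi(c)
    \quad \text{imply} \quad a \sim c.
  \end{align}
  Indeed, the lasso which interchanges $a$ and $b$ fixes $c$, and so it
  takes the edge $bc$ to the edge $ac$.

  Now let $\pi(a) \neq \pi(b)$ and let $a = a_0, \ldots, a_l = b$ be a
  shortest path in the graph. Suppose that $l \geq 2$. By
  \eqref{eq:Triangle} and minimality, the points $\pi(a_i)$ alternate
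  between $\pi(a_0)$ and $\pi(a_1)$. As the graph is connected and
  $d \geq 3$, some edge joins a vertex over one of these two points to a
  vertex over a third point. After a deck transformation, $a_0$ or $a_1$
  has a neighbour $c$ with $\pi(c) \notin \{\pi(a_0),\pi(a_1)\}$.
  Repeated use of \eqref{eq:Triangle} gives $c \sim a_i$ for all $i$,
  and one more use gives $a \sim b$. This contradicts $l \geq 2$.
\end{proof}

For $n \geq 3$, general position allows us to take any finite family of
test paths to be PL arcs which are disjoint except for common initial
points. This does not change the pairs that they connect or the
homotopy classes of their traces.

\section{Proof of Theorem \ref{thm:Chain}}
\label{sec:Chain}

Throughout this section $n \geq 5$ and $W$ is as in Theorem
\ref{thm:Chain}. We first construct a positive mapping onto $W$ from a
sphere with $1$-handles, and then remove the handles.

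By Serre's version of the Hurewicz theorem \cite{Serre}, the
homomorphism $\pi_n(W) \to H_n(W;\Z)$ has finite cokernel. By general
position we may therefore fix a non-degenerate simplicial mapping
$f_0 \colon S^n \to W$ of degree $d_0 \geq 3$. Let $s$ be the number of
$n$-simplices of $S^n$ and let $E \subset W$ be the image of the
$(n-1)$-skeleton. Fix $k \in \N$ with
\begin{align}\label{eq:k}
  (k-n) d_0 - ns - n 2^n \geq 3^n.
\end{align}
Using general position again, choose successively
orientation-preserving PL homeomorphisms $h_1, \ldots, h_k$ of $W$ so
that, for each $t$, the points lying in at least $t$ of the polyhedra
$h_i(E)$ form a set of dimension at most $n-t$. In particular, no point
lies in more than $n$ of them. Let $X_0$ be the disjoint union of $k$
copies of $S^n$, and let $g \colon X_0 \to W$ equal $h_i \circ f_0$ on
the $i$th copy.

The negative simplices of $g$ will be cancelled against parts of the
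positive ones. These parts have to be pairwise disjoint for the source
to remain a manifold.

\begin{lemma}\label{lemma:Partners}
  Each negative simplex of $X_0$ can be subdivided into convex $n$-cells
  so that the following holds. Every cell $\tau$ has a \emph{partner}
  $\tau'$, which is a PL ball in the interior of a positive simplex with
  $g(\tau') = g(\tau)$, and the partners are pairwise disjoint.
\end{lemma}
\begin{proof}
  For $y \in W$ let $P(y)$ be the number of positive simplices $\rho$
  with $y \in g(\inte\rho)$, and let $Q(y)$ be the number of negative
  simplices $\sigma$ with $y \in g(\sigma)$. The $i$th sphere
  contributes $d_0$ to $P(y) - Q(y)$ if $y \notin h_i(E)$, and at least
  $-s$ in any case. Hence
  \begin{align}\label{eq:PQ}
    P(y) - Q(y) \geq (k-n) d_0 - ns.
  \end{align}

  We treat the negative simplices $\sigma_1, \sigma_2, \ldots$ one at a
  time. Each $\sigma_j$ is regarded as a simplex in $\R^n$ and is cut
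  into cells by the hyperplanes of a cubical grid. Let $H_j \subset W$
  be the image of the part of $\sigma_j$ lying on these hyperplanes. We
  maintain the condition that, for each $t \geq 1$, the set $A_t$ of
  points lying in at least $t$ of the polyhedra $H_i$ constructed so far
  has dimension at most $n-t$.

  Suppose that $\sigma_1, \ldots, \sigma_{j-1}$ have been treated, and
  let $y \in W$. For $i < j$, the point $y$ lies in the images of at
  most $2^n$ cells of $\sigma_i$, and in the image of at most one if
  $y \notin H_i$. Since $y$ lies in at most $n$ of the sets $H_i$, it
  lies in the images of at most $Q(y) + n2^n$ of the partners chosen so
  far. For a positive simplex $\rho$, let $O_\rho$ be the image of the
  set obtained from $\inte\rho$ by deleting these partners. The sets
  $O_\rho$ are open, and by \eqref{eq:k} and \eqref{eq:PQ} every point
  of $W$ lies in at least $3^n$ of them. By compactness there is
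  $\delta > 0$ such that every subset of $W$ of diameter less than
  $\delta$ is contained in at least $3^n$ of the sets $O_\rho$.

  Choose the grid for $\sigma_j$ so fine that the image of each cell has
  diameter less than $\delta$. The sets $\sigma_j \cap g\inv(A_t)$ are
  finite unions of simplices. Translate the grid so that none of its
  hyperplanes contains one of these simplices. Then
  $\dim (H_j \cap A_t) \leq n-t-1$, and our condition on the dimensions
  is preserved.

  A cell of $\sigma_j$ meets at most $3^n - 1$ other cells of
  $\sigma_j$. We can thus assign to the cells $\tau$, one after another,
  positive simplices $\rho(\tau)$ with $g(\tau) \subset O_{\rho(\tau)}$
  so that cells which meet receive different simplices. Set
  $\tau' = \rho(\tau) \cap g\inv(g(\tau))$. The new partners avoid the
  old ones by the definition of $O_\rho$. If two cells of $\sigma_j$
  receive the same simplex, then they are disjoint. So are their
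  partners, because $g$ is injective on $\sigma_j$.
\end{proof}

\begin{lemma}\label{lemma:Cancel}
  There are an integer $r \geq 0$ and a positive mapping
  $\#^r (S^1 \times S^{n-1}) \to W$ of degree at least three. Here the
  empty connected sum is $S^n$.
\end{lemma}
\begin{proof}
  For each cell $\tau$ of Lemma \ref{lemma:Partners} in turn, remove the
  interiors of $\tau$ and $\tau'$, and identify the points of
  $\partial\tau$ and $\partial\tau'$ which have the same image in $W$.
  The mapping $g$ descends to the resulting space.

  We check that each step is a surgery on two disjoint PL balls in a
  closed manifold. The partner $\tau'$ is disjoint from all the cells
  and from all the other partners, so the earlier steps do not affect
  it. An earlier step glues two disjoint spheres $\partial\tau_1$ and
  $\partial\tau_1'$ by a homeomorphism, and $\tau$ does not meet
  $\partial\tau_1'$. Hence $\tau$ remains an embedded PL ball, disjoint
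  from $\tau'$. Since $g$ reverses the orientation of $\tau$ and
  preserves that of $\tau'$, the new manifold is oriented compatibly
  with the old one.

  Each step therefore either forms the connected sum of two components
  or adds a summand $S^1 \times S^{n-1}$ to one component. The degree is
  additive in the first case and unchanged in the second. At the end no
  negative simplex remains, so the mapping is positive. Every component
  is a connected sum of copies of $S^1 \times S^{n-1}$, and its degree
  is a positive multiple of $d_0$. Any component satisfies the claim.
\end{proof}

A handle can be removed by joining two pieces of the branch set with a
tube.

\begin{lemma}\label{lemma:Handle}
  Let $X_1$ be a closed connected $n$-manifold and let
  $X = X_1 \mathbin{\#} (S^1 \times S^{n-1})$. If there is a positive
  mapping $g \colon X \to W$ of degree $d \geq 3$, then there is a
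  positive mapping $X_1 \to W$ of degree $d$.
\end{lemma}
\begin{proof}
  By Lemma \ref{lemma:Simple} we may assume that $g$ is simple. Take
  $y \in W \setminus \Lambda$ and distinct points $x,x' \in g\inv(y)$.
  By Lemma \ref{lemma:Arcs} there are two test arcs connecting $x$ and
  $x'$ whose traces together form a loop freely homotopic to
  $S^1 \times \{\mathrm{pt}\}$. We may assume that their union is an arc
  $\alpha$. The component of $g\inv(\alpha)$ containing $x$ is then a
  circle $c$ in this free homotopy class.

  Let $D$ be a derived neighbourhood of $\alpha$ and let $U$ be the
  component of $g\inv(D)$ containing $c$. Then $U$ is a regular
  neighbourhood of $c$. The ball $D$ is the union of two small balls at
  the ends of $\alpha$, each meeting $\Lambda$ in an unknotted disc, and
  of a $1$-handle which joins them and avoids $\Lambda$. So we may
  choose PL coordinates
  \begin{align*}
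    (a,u,b) \in [-2,2] \times [-2,2]^{n-2} \times [-2,2] = D
  \end{align*}
  in which $\Lambda \cap D = \{ |a| = 1,\ b = 0 \}$. The mapping
  $U \to D$ is the double cover branched along these two discs. It is
  obtained by cutting two copies of $D$ along
  \begin{align*}
    R_0 = \{ |a| \leq 1,\ b = 0 \}
  \end{align*}
  and gluing them crosswise. Let $U' \to D$ be obtained in the same way
  from
  \begin{align*}
    R_1 = \{ |a| \leq 1,\ |u|_\infty \geq 1,\ b = 0 \}.
  \end{align*}
  This is a double cover branched along a locally flat copy of
  $S^{n-3} \times [0,1]$, so $U'$ is a PL manifold. The sets $R_0$ and
  $R_1$ agree near $\partial D$. We may thus replace $U$ by $U'$ and
  obtain a positive mapping of degree $d$ from
  $X' = (X \setminus \inte U) \cup U'$ to $W$.

  It remains to identify $X'$. The set $D \setminus R_1$ is
  contractible, since the homotopy $(a,u,b) \mapsto (a,\lambda u,b)$,
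  $0 \leq \lambda \leq 1$, retracts it to a square. Hence $U'$ is the
  union of two contractible polyhedra which meet in the pre-image of
  $R_1$. This pre-image is the product of $S^{n-3}$ with a disc, namely
  with the double of a square along three of its sides. It follows that
  $U'$ is homotopy equivalent to $S^{n-2}$.

  As $n \geq 4$, the circle $c$ is ambient isotopic to
  $S^1 \times \{\mathrm{pt}\}$. Therefore
  \begin{align*}
    X' \cong X_1 \mathbin{\#} Y,
    \quad \text{where} \quad
    Y = (S^1 \times D^{n-1}) \cup_\partial U'.
  \end{align*}
  The manifold $Y$ is simply connected by van Kampen's theorem. By
  excision $H_i(Y,U') = 0$ for $i \leq n-2$, and so $H_i(Y) = 0$ for
  $0 < i \leq n-3$. Since $n \geq 5$, Poincar\'e duality shows that $Y$
  is a homotopy sphere. Thus $Y \cong S^n$ and $X' \cong X_1$.
\end{proof}

We can now construct the block which will be repeated.

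\begin{proposition}\label{prop:Block}
  There are a positive mapping $g \colon S^n \to W$ and disjoint PL
  $n$-balls $D_0, D_1 \subset W$ such that $g\inv(D_0)$ and $g\inv(D_1)$
  are PL $n$-balls.
\end{proposition}
\begin{proof}
  Lemmas \ref{lemma:Cancel}, \ref{lemma:Handle} and \ref{lemma:Simple}
  give a simple positive mapping $g \colon S^n \to W$ of degree
  $d \geq 3$. Take distinct points $y_0,y_1 \in W \setminus \Lambda$.
  For $i = 0,1$, use Lemma \ref{lemma:Arcs} to choose $d-1$ test arcs
  from $y_i$ which connect one point of $g\inv(y_i)$ to each of the
  others. We may assume that their union $T_i$ is a tree and that
  $T_0 \cap T_1 = \emptyset$.

  The set $g\inv(T_i)$ consists of $d$ copies of $T_i$, one of which is
  attached to each of the others at a single point. So it is a tree as
  well. Choose triangulations in which $g$ is simplicial and the trees
  are subcomplexes, and let $D_i$ be the second derived neighbourhood of
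  $T_i$. Since $g$ is non-degenerate, $g\inv(D_i)$ is the second derived
  neighbourhood of $g\inv(T_i)$. A regular neighbourhood of a tree is a
  ball, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Chain}]
  Choose two disjoint smooth closed balls in $W$ and a Riemannian metric
  which is a product near their boundaries. We may assume that these
  balls are subcomplexes of the smooth triangulation of $W$. By the disc
  theorem, after composing $g$ with a PL homeomorphism of $W$, we may
  also assume that they are the balls $D_0$ and $D_1$ of Proposition
  \ref{prop:Block}. Set $V = W \setminus \inte(D_0 \cup D_1)$.

  For finite $m$ we realize $N_m$ by gluing the pieces
  \begin{align*}
    D_0,\ V,\ \overline V,\ \ldots,\ V,\ \overline V,\ \overline{D_0}
  \end{align*}
  in this order, with $m$ copies of both $V$ and $\overline V$. All the
  gluing maps are identities. A copy of $V$ is glued to the next piece
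  along $\partial D_1$, and the other gluings are along $\partial D_0$.
  For $m = \infty$ the sequence continues indefinitely. The metrics of
  the pieces define a smooth and complete Riemannian metric on $N_m$.

  Next we describe the source. Let $I = [0,1]^{n-1}$ and let $\Sigma$ be
  the double of $I$ along its boundary, which is a PL $(n-1)$-sphere.
  Let $S_m$ be the double of the box $I \times [0,2m+2]$ along its
  boundary; for $m = \infty$ we use $I \times [0,\infty)$. The part of
  $S_m$ over $[0,1]$ is a PL ball $B$ with boundary $\Sigma$. For finite
  $m$ the part over $[2m+1,2m+2]$ is a mirror image of $B$. The part
  over any other interval $[j,j+1]$ is a copy of $\Sigma \times [0,1]$.

  By the annulus theorem there is an orientation-preserving PL
  homeomorphism
  \begin{align*}
    \psi \colon \Sigma \times [0,1] \to g\inv(V)
  \end{align*}
  which takes $\Sigma \times \{0\}$ to the boundary of $g\inv(D_0)$. By
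  coning, its restriction to $\Sigma \times \{0\} = \partial B$ extends
  to a PL homeomorphism $\varphi \colon B \to g\inv(D_0)$. We define
  $G_m \colon S_m \to N_m$ by sending the successive parts of $S_m$ to
  the successive pieces of $N_m$. On $B$ and on its mirror image we use
  $g \circ \varphi$. On a cylinder over $[j,j+1]$ we use
  \begin{align*}
    (z,t) \mapsto g(\psi(z,t)) \quad \text{for odd } j,
    \qquad
    (z,t) \mapsto g(\psi(z,1-t)) \quad \text{for even } j.
  \end{align*}
  These definitions agree on the common boundaries. A reflection is used
  in the source exactly when the piece of $N_m$ has the reversed
  orientation, so $G_m$ is positive.

  Finally, the reflections in the faces of the box generate a tiling of
  $\R^n$. Fold each tile onto the box, and send it to one or the other
  of the two copies of the box in $S_m$ according to the parity of the
  number of reflections. This is the familiar folding map of Alexander
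  and Zorich. It is a positive mapping $Z_m \colon \R^n \to S_m$ which
  is an isometry on each cube of the unit lattice.

  The mapping $f_m = G_m \circ Z_m$ is positive and hence open. Up to
  isometries of the cube and of the pieces of $N_m$, its restriction to
  a unit cube is one of four mappings, none of which depends on $m$.
  They are the restrictions of $g \circ \varphi$ to the two halves of
  $B$ and of $g \circ \psi$ to the two halves of $\Sigma \times [0,1]$.
  Each of them is a smooth embedding on every simplex of a finite
  triangulation of the cube. Thus Lemma \ref{lemma:BLD} applies to $f_m$
  with a constant $M$ independent of $m$, and $f_m$ is $2M$-BLD.
\end{proof}

\section{Cohomology with finite coefficients}
\label{sec:Cohomology}

To apply Theorem \ref{thm:Chain} we need rational homology spheres with
prescribed torsion. The following construction is standard.

\begin{lemma}\label{lemma:W}
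  For every $n \geq 5$ and every prime $p$ there is a closed, simply
  connected, smooth rational homology $n$-sphere $W$ such that
  $H_2(W;\Z)$ surjects onto $\Z/p$.
\end{lemma}
\begin{proof}
  Since $n \geq 5$, the class $p\,[S^2 \times \{\mathrm{pt}\}]$ in
  $S^2 \times S^{n-2}$ is represented by an embedded $2$-sphere. Its
  normal bundle is stably trivial and has rank at least three, so it is
  trivial. Attach a $3$-handle to $S^2 \times D^{n-1}$ along this
  sphere. The resulting $(n+1)$-manifold $U$ is simply connected and
  rationally acyclic, and $H_2(U;\Z) = \Z/p$. By duality,
  $W = \partial U$ is a rational homology sphere. The manifold $U$ is
  obtained from a collar of $W$ by attaching handles of index at least
  $n-2 \geq 3$. Hence $W$ is connected and simply connected, and
  $H_2(W;\Z) \to H_2(U;\Z)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(ii) and Corollary \ref{coro:Open}]
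  Apply Theorem \ref{thm:Chain} to the manifold $W$ of Lemma
  \ref{lemma:W}. Each $N_m$ is simply connected, and $H_2(N_m;\Z)$ is
  the direct sum of $2m$ copies of $H_2(W;\Z)$. By the universal
  coefficient theorem, $\dim H^2(N_m;\F) \geq 2m$. The manifold $N_m$ is
  closed for finite $m$, and it has one end for $m = \infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:ANR}]
  Take the same $W$ and consider the mapping
  $G_\infty \colon S_\infty \to N_\infty$ from the proof of Theorem
  \ref{thm:Chain}. It is proper, open and surjective, and it is at most
  $d$-to-one, where $d = \deg g$. Since $S_\infty$ is homeomorphic to
  $\R^n$, the mapping extends to a continuous mapping from $S^n$ onto
  the one-point compactification $Y$ of $N_\infty$. Only the added point
  of $S^n$ is mapped to the added point of $Y$, and its neighbourhoods
  are mapped onto neighbourhoods. So the extension is open and at most
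  $d$-to-one.

  Fix $m \in \N$ and let $Y_m \subset Y$ be the union of the first
  $2m+1$ pieces. Collapsing the closure of $Y \setminus Y_m$ to a point
  gives a mapping $Y \to N_m$ whose restriction to $Y_m$ induces an
  isomorphism on $H_2$. Hence $H_2(Y;\Z)$ surjects onto $(\Z/p)^{2m}$
  for every $m$, and it is not finitely generated. A compact ANR is
  dominated by a finite complex and has finitely generated homology.
  Thus $Y$ is not an ANR.
\end{proof}

\subsection{Low dimensions}
We use the following classification, for which we refer to
\cite[Section 1]{MP}. Let $N$ be a closed quasiregularly elliptic
$n$-manifold. For $n = 2$ it is a sphere or a torus. For $n = 3$ it is
finitely covered by $S^3$, $S^2 \times S^1$ or $T^3$; this follows from
the work of Jormakka \cite{Jormakka} and the geometrization theorem.
For $n = 4$, Manin and Prywes show that either $\pi_1(N)$ is finite, or
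a finite cover of $N$ is homeomorphic to $T^4$, $S^2 \times T^2$ or
$S^3 \times S^1$.

\begin{proof}[Proof of Theorem \ref{thm:Main}(i)]
  The case $n = 2$ is clear, so let $n \in \{3,4\}$. We may assume that
  $\F = \Z/p$. By the bound of Prywes, $|\chi(N)| \leq 2^n$. In view of
  Poincar\'e duality it therefore suffices to bound the dimension of
  $H_1(N;\F) = H_1(G;\F)$, where $G = \pi_1(N)$.

  Suppose first that $n = 4$ and $G$ is finite. The universal cover
  $\widetilde N$ is closed and quasiregularly elliptic, so
  $\chi(\widetilde N) \leq 2 + \binom42 = 8$. Since $\chi(N) \geq 2$, the
  group $G$ has at most four elements.

  In all the other cases $G$ is virtually $\Z^k$ with $k \leq 4$, and
  $\widetilde N$ is homotopy equivalent to a point, to $S^2$ or to
  $S^3$. The group $G$ has a finite normal subgroup $A$ such that $G/A$
  is a crystallographic group of rank $k$. By Bieberbach's theorem there
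  are only finitely many such groups, so $\dim H_1(G/A;\F)$ is bounded
  by an absolute constant. The group $A$ acts freely on $\widetilde N$.
  By Smith theory it contains no subgroup $\Z/p \times \Z/p$, and so a
  Sylow $p$-subgroup $A_p$ of $A$ is cyclic or generalized quaternion;
  see \cite{Bredon}. As $H_1(A_p;\F) \to H_1(A;\F)$ is onto, we have
  $\dim H_1(A;\F) \leq 2$. The exact sequence
  \begin{align*}
    H_1(A;\F) \to H_1(G;\F) \to H_1(G/A;\F) \to 0
  \end{align*}
  now gives the required bound.
\end{proof}

\end{document}
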